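\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{\indent\sc Note}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Gr}{\widetilde{\mathrm{Gr}}}
\DeclareMathOperator{\ind}{ind}

\title{Symmetric Spaces with Taut Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the simply connected irreducible compact symmetric spaces that can be embedded tautly in a Euclidean space, with no condition on the induced metric. They are the spaces with rectangular unit lattice together with $\SU_n$ and $\SU_{2n}/\Sp_n$. None of the others is even homotopy equivalent to a taut submanifold. This applies in particular to $\Spin_n$, $n\geq 7$, and to the oriented Grassmannians of rank at least three. We obtain a topological counterpart of the theorem of \textsc{Loos} on symmetric $R$-spaces.
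\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the question of which compact symmetric spaces are \emph{$R$-spaces}, that is, orbits of isotropy representations of symmetric spaces ($s$-representations). If the orbit has to be extrinsically symmetric, the answer is due to \textsc{Loos} \cite{Loos}: the unit lattice must be rectangular. \textsc{Eschenburg}, \textsc{Heintze} and \textsc{Quast} \cite{EHQ} recently reproved this by constructing the embedding. Here we forget the metric and the group action, and we retain only one property of $R$-spaces.

A compact connected submanifold of a Euclidean space is \emph{taut} if each of its non-degenerate squared distance functions is a perfect Morse function over $\Z_2$. Tautness over any other field implies this \cite[Thm.\ B]{W14}. $R$-spaces are taut by \textsc{Bott}--\textsc{Samelson} \cite{BS} (see also \cite{TK}). So are isoparametric submanifolds and their focal submanifolds \cite{HPT}, and compact proper Dupin hypersurfaces \cite{Th83}. Many of these are inhomogeneous, and taut submanifolds have not been classified \cite[Problem 3.12]{TT}.

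For \emph{equivariant} embeddings of irreducible symmetric spaces, \textsc{Kelly} \cite{Kelly} showed that there are essentially no examples beyond those of \cite{TK}. Without equivariance, \textsc{Thorbergsson} \cite{Th88} and \textsc{Hebda} \cite{Hebda} found topological obstructions that exclude certain manifolds, for instance lens spaces other than real projective spaces (see \cite{Cecil, Gor} for surveys). We solve the existence problem for all simply connected irreducible compact symmetric spaces.

\begin{theorem}\label{THM: main}
For a simply connected irreducible compact symmetric space $X$ the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is homotopy equivalent to a taut submanifold of a Euclidean space.
\item $X$ is diffeomorphic to an $R$-space.
\item $X$ has rectangular unit lattice, or $X$ is one of the spaces $\SU_n$, $\SU_{2n}/\Sp_n$.
\end{enumerate}
\end{theorem}

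Here the spaces with rectangular unit lattice are those with root system $C_r$ or $BC_r$ (cf.\ \cite[Thm.\ 3.6]{EHQ}). They are the hermitian spaces, the spheres, the quaternionic Grassmannians, the Cayley plane and $\Sp_n$. Thus $\SO_n$ and the real Grassmannians are taut, but $\Spin_n$, $n\geq7$, and the oriented Grassmannians of rank at least three are not. We make no claim about spaces that are reducible or not simply connected.

\textsc{Wiesendorf} \cite{W14, W26} has characterized tautness by the Morse--Bott property and by the Dupin condition. Hence:

\begin{corollary}
The spaces in (iii) are the only simply connected irreducible compact symmetric spaces that can be embedded in a Euclidean space as Dupin submanifolds. Every smooth embedding of one of the others has a squared distance function which is not Morse--Bott.
\end{corollary}

The proof runs as follows. Let $M$ be taut in the unit sphere of a Euclidean space $E$. The height functions with a unique minimum form an open subset of $E$ which is homotopy equivalent to $M$. Up to a set of high codimension, its complement is a submanifold. The Thom isomorphism therefore expresses the Steenrod squares of $M$ through Stiefel--Whitney classes (Section \ref{SEC: strata}).

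If $\pi_2(M)=\Z_2$, we compare this submanifold with its analogue for the critical point of index two. On the complement of both, $\Sq^1x$ turns out to be a multiple of the generator $x$ of $H^2(M;\Z_2)$. This conflicts with Poincar\'e duality (Sections \ref{SEC: torsion} and \ref{SEC: type I}). For the spin groups a similar obstruction appears one focal point later (Section \ref{SEC: groups}). Two sets of special cases are treated in the appendices.

Our Mayer--Vietoris argument is modelled on those of \textsc{M\"unzner} \cite{Mue} and \textsc{Thorbergsson} \cite{Th83} for hypersurfaces whose principal curvatures have constant multiplicities. The main difficulty is that we cannot assume this constancy.

\section{Preliminaries}

Cohomology and Betti numbers $b_j$ have coefficients in $\Z_2$ unless others are shown, and $\langle\dots\rangle$ denotes the linear span. After a stereographic projection, $M$ is a compact connected taut submanifold of the unit sphere of $E$. Squared distance functions are then replaced by the height functions $f_\xi(p)=\xi\cdot p$, $\xi\in E$.

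\begin{theorem}[\textsc{Ozawa} \cite{Oz}, see also {\cite[\S5]{Gor}}]
Every $f_\xi$ is a Morse--Bott function whose critical manifolds $F$ are taut. It is perfect, that is, the Poincar\'e polynomials satisfy $P(M)=\sum_F t^{\ind F}P(F)$.
\end{theorem}

Thus $H^*(M)$ surjects onto the cohomology of every sublevel set. The minimum set $F_0(\xi)$ is the only critical manifold of index $0$. We call it a \emph{face}; this includes $M=F_0(0)$. Faces of faces, and so on, are \emph{iterated faces}, and their cohomology rings are quotients of $H^*(M)$.

Up to homotopy, $M$ is a complex with $b_j$ cells of dimension $j$. A taut homology sphere is round (see \cite[\S3]{Gor}). Let $d(F)$ denote the dimension of the affine hull of $F$. We call $F$ \emph{non-spherical} if it is neither a point nor a sphere. In this case $d(F)\geq\dim F+2$.

If $p$ is critical for $f_\xi$, it remains critical along the \emph{normal line} $\xi+tp$, $t\in\R$, and the Hessian at $p$ decreases by $t$ times the metric. For increasing $t$ we meet critical manifolds $C_1,C_2,\dots$ of positive dimension through $p$. Their tangent spaces at $p$ are the eigenspaces of the Hessian, and $\ind C_j=\sum_{i<j}\dim C_i$. In particular, $C_1$ is a face. From
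\begin{equation}\label{EQ: below}
f_{\xi-tp}(q)-f_{\xi-tp}(p)=f_\xi(q)-f_\xi(p)+t(1-p\cdot q)
\end{equation}
we see that $f_\xi<f_\xi(p)$ on $C_j\setminus\{p\}$ if $C_j$ is met before $\xi$.

\begin{lemma}\label{LEM: reduction}
Let $F$ be a critical manifold of $f_\xi$. For $\eta$ near $\xi$ there are embeddings $\sigma_\eta:F\to M$, smooth in $\eta$ and with $\sigma_\xi$ the inclusion, with the following properties. The critical manifolds of $f_\eta$ near $F$ are the images of those of $\varphi_\eta=f_\eta\circ\sigma_\eta$, with index raised by $\ind F$. The function $\varphi_\eta$ is a perfect Morse--Bott function, and $\varphi_\eta=f_\eta|_F+O(|\eta-\xi|^2)$.
\end{lemma}

\begin{proof}
Let $\sigma_\eta(p)$ be the unique critical point of $f_\eta$ on a small normal disc of $F$ at $p$. The implicit function theorem gives everything except perfectness. A strict Morse inequality for $\varphi_\eta$ would, after summing over all $F$, give one for $f_\eta$.
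\end{proof}

Apart from the last formula, the lemma holds for any smooth family of perfect Morse--Bott functions. A perfect function on a sphere is constant or has exactly two critical points. Hence a critical manifold of positive dimension close to a critical sphere is a sphere of the same dimension.

\begin{lemma}\label{LEM: eight}
Let $F$ be taut and non-spherical with $b_1=0$, $b_2\leq1$ and $H^3(F)=\Sq^1H^2(F)$. Then $d(F)\geq8$.
\end{lemma}

\begin{proof}
Only dimensions $4$ and $5$ need an argument. Let $x$ generate $H^2(F)$. In dimension $4$ we have $x^2\neq0$. So $F$ is not stably parallelizable and does not embed in $S^6$.

In dimension $5$ we have $x\,\Sq^1x\neq0$. If $F\subset S^6$, then by Mayer--Vietoris $x$ extends over one of the two regions bounded by $F$. But $H^5$ of such a region vanishes.
\end{proof}

We shall use the following facts on a compact proper Dupin hypersurface of a sphere. If its multiplicities are not all equal, then it has two or four principal curvatures, and in the second case two multiplicities $l<k$ occur twice each \cite{Th83, GH}. By \textsc{Stolz} \cite{Stolz}, either $(l,k)=(4,5)$, or $k+l+1$ is divisible by $2^{\phi}$, where $\phi$ is the number of $0<s<l$ with $s\equiv0,1,2,4 \pmod 8$.

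\begin{lemma}\label{LEM: four cells}
Let $F$ be taut with $P(F)=(1+t^k)(1+t^{k+l})$, $1<l<k$, and $\Sq^lH^k(F)\neq0$. Then $d(F)=2(k+l)+2$, and there is a compact proper Dupin hypersurface with multiplicities $l,k,l,k$.
\end{lemma}

\begin{proof}
We may assume that $F$ is full in its sphere, of codimension $c$. For a unit normal vector in this sphere, $C_1$ is a proper face, and $\dim C_1\in\{k,k+l\}$ since it is an index. A face of dimension $k+l$ would have $b_k=b_l=0$, although its top class lies in $\Sq^lH^k$. So the first multiplicity of every shape operator is $k$. Reversing the normal vector, we find that the multiplicities are $k,l,k$.

If $c=1$, then $F$ is proper Dupin, which is impossible. Hence a small tube around $F$ is proper Dupin with multiplicities $c-1,k,l,k$, and $c=l+1$.
\end{proof}

\begin{note}
Taut submanifolds with four non-zero homology groups were studied in \cite{Oz, Hebda}, and tubes are used in the same way in \cite[\S6]{Gor}. We claim no novelty for Lemma \ref{LEM: four cells}, nor for the two cases $\SU_3/\SO_3$ and $E_6/F_4$ of Theorem \ref{THM: main}.
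\end{note}

\section{The Singular Strata of a Taut Submanifold}\label{SEC: strata}

Fix $k\geq0$ with $b_k(M)=1$. Each $f_\xi$ has exactly one critical manifold $F=F_k(\xi)$ with $H^{k-\ind F}(F)\neq0$. By Lemma \ref{LEM: reduction}, $F_k(\eta)$ lies near $F_k(\xi)$ if $\eta$ is near $\xi$. We decompose
$$E=\Omega_k\cup\bigcup_{m\geq1}\Sigma_k^m\cup A_k$$
according as $F_k(\xi)$ is a point, an $m$-sphere or non-spherical. Then $\Omega_k$ is open, $A_k$ is closed, and each $\Sigma_k^m$ is closed in $E\setminus A_k$.

\begin{lemma}\label{LEM: strata}\leavevmode
\begin{enumerate}[(i)]
\item $\Sigma_k^m$ is a submanifold of codimension $m+1$. Its normal space $\nu_\xi$ is parallel to the affine hull of $F_k(\xi)$.
\item The set $\{\xi: d(F_k(\xi))\geq d\}$ has Hausdorff codimension at least $d$. If a subset $A$ of it is closed in an open set $O\subset E$, then $H^j(O,O\setminus A)=0$ for $j<d$, with any coefficients.
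\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $p\neq q$ in the sphere $F=F_k(\xi)$. The perfect function $\varphi_\eta$ is constant if and only if $d\varphi_\eta(p)=0$ and $\varphi_\eta(q)=\varphi_\eta(p)$. The linearizations of these $m+1$ equations say that $\dot\eta$ is orthogonal to $T_pF$ and to $q-p$. They are independent.

(ii) Consider the set of tuples $\tau=(\xi,p_0,\dots,p_d)$ with affinely independent $p_i\in F_k(\xi)$. Let $P_\tau$ be the orthogonal projection onto the span of the $p_i-p_0$. By the last formula of Lemma \ref{LEM: reduction}, there is $r(\tau)>0$ such that $|P_\tau(\xi'-\xi)|\leq\frac14|\xi'-\xi|$ for all tuples $\tau'=(\xi',\dots)$ within distance $r(\tau)$ of $\tau$.

Divide the tuples into countably many pieces such that, on each piece, $r(\tau)$ exceeds the diameter and $P_\tau$ is within $\frac14$ of a fixed projection $P$. The image of a piece in $E$ lies in a Lipschitz graph over $\ker P$. This proves the first claim. The second follows, since a small generic translation moves a polyhedron of dimension $<d$ off $A$.
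\end{proof}

The coboundary of the pair $(E\setminus A_k,\Omega_k)$ and the Thom isomorphism give
$$\delta:H^j(\Omega_k)\to\bigoplus_mH^{j-m}(\Sigma_k^m).$$
This homomorphism has the following properties.
\begin{enumerate}[(D1)]
\item If all non-spherical $F_k(\xi)$ satisfy $d(F_k(\xi))\geq d$, then $\delta$ is injective for $0<j\leq d-2$ and surjective for $j\leq d-3$.
\item $\delta(\Sq\,c)=w(\nu)\,\Sq(\delta c)$.
\item $\delta c$ vanishes on $\Sigma_k^m$ if and only if $c$ extends across $\Sigma_k^m$. Such classes form a subalgebra, closed under Steenrod squares, over which this component of $\delta$ is linear. It contains all classes of degree $<m$.
\item $F_0:\Omega_0\to M$ is a homotopy equivalence, its fibres being open convex cones in the normal spaces. For $k=0$, $\delta$ is given by pulling back to the sphere bundle $I^m=\{(\xi,p):\xi\in\Sigma_0^m,\ p\in F_0(\xi)\}$ and integrating over the fibres.
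\end{enumerate}
For (D4) observe that, for a unit vector $n\in\nu_\xi$, the point $F_0(\xi+\varepsilon n)$ tends to the minimum of $f_n$ on $F_0(\xi)$ as $\varepsilon\searrow0$.

\begin{lemma}\label{LEM: flow}
Let $M$ be $(k-1)$-connected with $b_k=1$ and $2\leq k<\dim M$. Then there is a homotopy equivalence $\Omega_k\to I^k$. The resulting map $r:\Omega_k\to\Sigma_0^k$ is homotopic to the inclusion within $\Omega_k\cup\Sigma_0^k$. The negative eigenspaces of the Hessians form a bundle over $\Omega_k$ which is stably isomorphic to $r^*\nu$.
\end{lemma}

\begin{proof}
Let $\xi\in\Omega_k$ and $p=F_k(\xi)$. The face $C_1$ on their normal line has dimension at most $k$, so it is a $k$-sphere. Let $r(\xi)$ be the point of the line where it occurs. The map $\xi\mapsto(r(\xi),p)$ is onto $I^k$, and its fibres are the open segments between the occurrences of $C_1$ and $C_2$. The negative eigenspace is $T_pC_1$.
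\end{proof}

\begin{lemma}\label{LEM: z}
Assume that all non-spherical $F_k(\xi)$ have $d\geq8$, that $H^1(\Omega_k)=0$, and that $H^2(\Omega_k)=\langle x\rangle\neq0$. Put $y=\Sq^1x$. Then there is $z\in H^4(\Omega_k)$ such that:
\begin{enumerate}[(a)]
\item If $x^2=0$, then $\Sq^2y=\Sq^1z$.
\item If $y^2\neq0$, then $x^2$ and $z$ are linearly independent.
\item If $\Sq^1z=0$, then $\Sq^2z=y^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (D1), $\Sigma_k^1$ is empty, $\Sigma_k^2$ is connected, and $\delta x=1$. On $\Sigma_k^2$ let $u=w_1(\nu)$ and $v=w_2(\nu)$. We have $w_3(\nu)=\delta\,\Sq^3x=0$. Define $z$ by $\delta z=u^2$ on $\Sigma_k^2$ and $\delta z=0$ on the other strata.

By (D1) and (D3), identities of degree $\leq6$ between classes built from $x$ and $z$ can be tested on $\Sigma_k^2$. There (D2) gives
\begin{equation}\label{EQ: table}
\begin{gathered}
\delta y=u,\qquad\delta(x^2)=v,\qquad\delta\,\Sq^2y=uv+u^3,\qquad\delta(y^2)=u^2v,\\
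\delta\,\Sq^1z=u^3,\qquad\delta\,\Sq^2z=u^2v+u^4.
\end{gathered}
\end{equation}
This proves (a) and (c). If $x^2=0$ or $z=0$, then $u^2v=0$, so $y^2=0$. If $z=x^2$, then $u^2=v$. Hence $\Sq^2y=0$ and again $y^2=\Sq^1\Sq^2y=0$.
\end{proof}

By Lemma \ref{LEM: eight}, the assumptions hold for $k=0$ whenever
\begin{equation}\label{EQ: standing}
H^1(M)=0,\qquad H^2(M)=\langle x\rangle,\qquad H^3(M)=\langle y\rangle,\qquad y=\Sq^1x\neq0.
\end{equation}

\section{Taut Submanifolds with Torsion in Degree Two}\label{SEC: torsion}

On a closed manifold satisfying \eqref{EQ: standing}, choose $h$ such that $yh$ is the top class. Since $xh$ has codegree one, we get
\begin{equation}\label{EQ: duality}
xh=0,\qquad x\,\Sq^1h=yh\neq0.
\end{equation}
In particular, $y$ cannot become a multiple of $x$ in any ring that contains the cohomology of the manifold. We put $\theta=\Sq^2y+xy$.

\begin{proposition}\label{PROP: key}
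Let $M$ be taut and satisfy \eqref{EQ: standing}, $y^2\neq0$, $b_4\leq2$ and $\Sq^1H^4(M)=\langle\theta\rangle$, where $\theta$ may be zero.
\begin{enumerate}[(a)]
\item Every iterated face $G$ with $x|_G=0$ is $4$-connected.
\item Every face $F$ with $y|_F\neq0$ has an iterated face $F'$ with $y|_{F'}\neq0$ which has a face $G$ of positive dimension with $x|_G=0$.
\item If all faces $F$ with $y|_F\neq0$ have dimension at least $9$, then $x^2\theta=y^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{LEM: z} we have $H^4(M)=\langle x^2,z\rangle$. Hence $\Sq^1z=\theta$, and $\Sigma_0^4=\emptyset$ by (D1). Let $\Sigma=\Sigma_0^2$ and consider the open sets
$$U=\{\xi:F_0(\xi)\neq F_2(\xi)\},\qquad V=\{\xi:F_2(\xi)\neq F_3(\xi)\},\qquad W=U\cap V.$$
Then $\Omega_0\subset U$ and $\Omega_2\cup\Sigma\subset V$. For $\xi\in U\setminus\Omega_0$ the face $F_0(\xi)$ is $3$-connected and not a $4$-sphere, so it has $d\geq6$. Thus $H^j(U)=H^j(M)$ for $j\leq4$, and we regard $x$, $y$ and $\theta$ as classes on $U$.

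\emph{Step 1: $H^j(V)\to H^j(\Sigma)$ is bijective for $j=1$ and injective for $j=3$.}
If $F_2(\xi)$ is a circle, it has index $2$ and $\xi\notin V$. So $V\setminus\Omega_2$ has codimension at least $3$. By Lemma \ref{LEM: flow}, $H^1(V)=H^1(\Omega_2)=H^1(\Sigma)$.

A non-spherical $F_2(\xi)$ with $d=4$ would be a surface with $b_1\geq2$ and index $0$ or $2$. This contradicts \eqref{EQ: standing}. So $A_2$ has codimension at least $5$, and $H^3(E\setminus A_2)=0$.

Let $c\in H^3(V)$ vanish on $\Sigma$. By Lemma \ref{LEM: flow} it vanishes on $\Omega_2$. Its restriction to $V\setminus A_2$ therefore comes from $H^3(V\setminus A_2,\Omega_2)=H^0(\Sigma_2^2)$, which is a summand of $H^3(E\setminus A_2,\Omega_2)$. Thus this restriction extends to $E\setminus A_2$ and vanishes. Hence $c=0$.

\emph{Step 2: $y=ux$ on $W$, where $u\in H^1(V)$ extends $w_1(\nu)$.}
The complement of $U\cup V$ consists of the $\xi$ with $y|_{F_0(\xi)}\neq0$. It has codimension at least $8$. So $H^3(W)=H^3(U)\oplus H^3(V)$, and $ux=\varepsilon y+c$ with $\varepsilon\in\Z_2$ and $c\in H^3(V)$.

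Since $W$ contains a punctured neighbourhood of $\Sigma$, we can apply the component of $\delta$ on $\Sigma$. From $\delta(ux)=u=\delta y\neq0$ we get $\varepsilon=1$. Then
$$\delta(xy)=\delta(ux^2+cx)=uv+c|_\Sigma.$$
Now \eqref{EQ: table} gives $c|_\Sigma=\delta(\theta+\Sq^1z)=0$. By Step 1, $c=0$.

\emph{Step 3: Proof of (c).}
On $W$ we have $\Sq^2y=ux^2+u^2y$, that is, $\theta=u^3x$. Hence $x^2\theta=y^3$ on $W$. Under the assumption of (c), the complement of $U\cup V$ has codimension at least $11$. So $H^9(U)\to H^9(W)$ is injective.

\emph{Step 4: Proof of (a) and (b).}
Let $F=F_0(\eta)$ be a face with $x|_F\neq0$. The functions $t^{-1}(\varphi_{\eta+t\xi}-\varphi_\eta)$ form a smooth family of perfect functions on $F$, with value $f_\xi|_F$ at $t=0$. Therefore, on any compact set and for small $t>0$, the map $\xi\mapsto\eta+t\xi$ sends $U(F)$ to $U$ and $\Omega_0(F)$ to $\Omega_0$. Up to homotopy it is compatible with the inclusion $F\subset M$. If $y|_F\neq0$, it also sends $V(F)$ to $V$. By composition we obtain such maps for iterated faces.

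For (a) we may assume that $G$ is the minimum set of some $f_\xi$ on an iterated face $F$ with $x|_F\neq0$. The inclusion $G\to F\simeq\Omega_0(F)$ is given by $p\mapsto\xi-\varepsilon p$, and it contracts to $\xi$ within $U(F)$. So $G\to M\simeq\Omega_0$ is null-homotopic in $U$. As all classes of degree $\leq4$ extend to $U$, claim (a) follows.

For (b) let $F'$ be a minimal iterated face of $F$ with $y|_{F'}\neq0$. The complement of $U(F')\cup V(F')$ has codimension at least $d(F')\geq\dim F'+2$. If there is no face $G$ as claimed, then $U(F')=\Omega_0(F')\simeq F'$. By Mayer--Vietoris the top class $yh$ of $F'$ is then non-zero on $W(F')$, hence on some compact subset. On this subset $y$ is a multiple of $x$ by Step 2. This contradicts \eqref{EQ: duality}.
\end{proof}

\section{Symmetric Spaces with Second Homotopy Group $\Z_2$}\label{SEC: type I}

In this section $M$ is a taut submanifold homotopy equivalent to the space $X$ under consideration, and we derive a contradiction. In each case \eqref{EQ: standing} holds, and $z$ is the class from Lemma \ref{LEM: z}. For the cohomology of classical groups and their quotients we refer to \cite{MT}.

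\begin{proposition}\label{PROP: AI}
The space $\SU_n/\SO_n$, $n\geq3$, is not homotopy equivalent to a taut submanifold. The same holds for the exceptional spaces $\mathrm G$, $\mathrm{FI}$, $\mathrm{EI}$, $\mathrm{EII}$, $\mathrm{EV}$, $\mathrm{EVI}$, $\mathrm{EVIII}$ and $\mathrm{EIX}$.
\end{proposition}

\begin{proof}
The cohomology of $\SU_n/\SO_n$ is the exterior algebra on the Stiefel--Whitney classes $w_2,\dots,w_n$ of the canonical $\SO_n$-bundle. Thus $x^2=0$. But $\Sq^2y=w_2w_3+w_5$ does not lie in $\Sq^1H^4=\langle w_5\rangle$. This contradicts Lemma \ref{LEM: z}(a).

For the exceptional spaces $X=L/K$, with $L$ simply connected, we show that $b_4=1$ and $y^2\neq0$. This contradicts Lemma \ref{LEM: z}(b). Recall that $\pi_4(L)=0$.

Five of the spaces are quaternionic. For them $K=K'\cdot\Sp_1$, where $K'=\SU_2$, $\Sp_3$, $\SU_6$, $\Spin_{12}$ or $E_7$ has Dynkin index $3,1,1,1,1$, respectively. The homotopy fibre $L/K'$ of $X\to B\SO_3$ is thus $4$-connected at the prime $2$. For $\mathrm{EI}$, $\mathrm{EV}$ and $\mathrm{EVIII}$ the group $K$ is simple of Dynkin index $1$ with $\pi_1(K)=\Z_2$. So $X\to K(\Z_2,2)$ is $5$-connected. In both cases we get \eqref{EQ: standing} and $b_4=1$.

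Each $X$ contains $G_2/\SO_4$ with $x$ restricting non-trivially. In the quaternionic case, take a subgroup $G_2\subset L$ containing the highest root group $\Sp_1$. In the other case, take a split $G_2$ in the split form of $L$ that shares a long root subgroup $\mathrm{SL}_2(\R)$ with it; this subgroup generates both fundamental groups. Finally, $y^2\neq0$ on $G_2/\SO_4$ by \cite[\S17]{BH}.
\end{proof}

Now let $X=\Gr_p(\R^{p+q})$ be the oriented Grassmannian, $3\leq p\leq q$. It doubly covers the unoriented Grassmannian $\bar X$, and
$$H^*(\bar X)=\Z_2[w_1,\dots,w_p]/(\bar w_{q+1},\dots,\bar w_{p+q}),\qquad\bar w=1/w.$$
By the Gysin sequence, the kernel of $H^*(B\SO_p)\to H^*(X)$ is generated by these $\bar w_i$. The map is onto in degree $j$ if $w_1$ acts injectively on $H^j(\bar X)$. This holds for $j<q$. It also holds for $j=q$ and $j=q+1$ provided that $\bar w_{j+1}\neq0$ in $H^*(B\SO_p)$.

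\begin{proposition}\label{PROP: Grassmann}
For $3\leq p\leq q$, the space $\Gr_p(\R^{p+q})$ is not homotopy equivalent to a taut submanifold.
\end{proposition}

\begin{proof}
Since $\Gr_3(\R^6)=\SU_4/\SO_4$, we may assume $q\geq4$. We have $x=w_2$, $y=w_3$ and $\theta=w_5$. The only possible relation in degree $6$ is $\bar w_6=w_6+w_3^2+w_2^3$, so $y^2\neq0$.

\emph{Case $p\leq4$.} Here $H^5(X)=\langle xy\rangle$ and $\Sq^1(xy)=y^2\neq0$. Hence $\Sq^1z=0$, and $\Sq^2z=y^2$ by Lemma \ref{LEM: z}(c).

We claim that $z$ comes from $B\SO_p$. This is clear for $q\geq5$. For $q=4$ we must show that $z$ vanishes on the bottom sphere $S^4$ of the homotopy fibre $V_p(\R^{p+4})$. Let $P=\ell\oplus\R^{p-3}$, where $\ell$ runs through the complex lines of $\C^2$. The planes $P\oplus\R e$, with $e$ a unit vector in $P^\perp$, give a map to $X$ from an $S^4$-bundle $Y$ over $\C P^1$ with $w_2(Y)\neq0$. Its fibre is the bottom sphere. On $Y$ we have $w_2(Y)z=\Sq^2z=y^2=0$, which proves the claim.

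By Lemma \ref{LEM: z}(b) we now get $p=4$ and $z=w_4+\varepsilon w_2^2$. But then $\Sq^2z=w_2w_4+\varepsilon y^2\neq y^2$.

\emph{Case $p\geq5$.} Here $H^4(X)=\langle w_2^2,w_4\rangle$ and $\Sq^1w_4=\theta$, so Proposition \ref{PROP: key} applies. Let $q\geq9$. On a $4$-connected iterated face the classes $w_5$, $w_6$ and $w_7$ vanish by Wu's formula, so the face is $7$-connected. By (a) and (b), every face with $y\neq0$ has dimension at least $9$. Then (c) gives $w_2^2w_5=w_3^3$, although there is no relation in degree $9$. The ten spaces with $q\leq8$ are treated in Appendix \ref{APP: small}.
\end{proof}

\section{Compact Lie Groups}\label{SEC: groups}

\begin{proposition}\label{PROP: spin}
Neither $G_2$ nor $\Spin_n$, $n\geq7$, is homotopy equivalent to a taut submanifold.
\end{proposition}

Assume that $M$ is such a submanifold. By \textsc{Borel} \cite{Borel}, $H^*(\Spin_n)$ has a simple system of generators consisting of classes $x_j$ of degree $j$, where $3\leq j<n$ is not a power of $2$, and one class of degree $2^t-1$, where $2^{t-1}<n\leq2^t$. Moreover $\Sq^ix_j=\binom ji x_{i+j}$, undefined classes being zero. For $G_2$ only $x_3$, $x_5$ and $x_6$ occur. We write $a=x_3$. Then $H^8(M)=\langle ax_5\rangle$ and $\Sq^1(ax_5)=a^3\neq0$. In particular $\Sq^1H^7(M)=0$.

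Every non-spherical face $F$ has $d(F)\geq12$. To see this, let $\dim F\leq9$. Then $a|_F\neq0$, since otherwise $F$ is $6$-connected. So $\dim F\in\{6,8,9\}$. In dimensions $6$ and $9$, duality gives $a^2\neq0$ and $b_5=0$, contradicting $\Sq^1x_5=a^2$. In dimension $8$, Lemma \ref{LEM: four cells} gives $d(F)=12$.

Let $\Sigma=\Sigma_0^3$ and $I=I^3\simeq\Omega_3$. By (D1) and (D2), $\Sigma$ is connected and $H^1(\Sigma)=0$. Its next two cohomology groups are spanned by the non-zero classes
$$x=w_2(\nu)=\delta x_5,\qquad y=w_3(\nu)=\delta(a^2)=\Sq^1x.$$
By Leray--Hirsch, $H^*(\Omega_3)=H^*(\Sigma)\oplus H^*(\Sigma)a$.

Let $F$ be a critical manifold of index $3$ of some $f_\xi$. It maps to $\Omega_3$ by $p\mapsto\xi-\varepsilon p$. By Lemma \ref{LEM: flow}, $x$ and $y$ pull back to the Stiefel--Whitney classes of its negative bundle. Let $M_\pm$ be the sublevel sets just above and below $F$, and let $J=H^*(M,M_-)$, an ideal of $H^*(M)$. By perfectness, restriction and the Thom isomorphism give an $H^*(M)$-linear surjection $\psi:J\to H^{*-3}(F)$ with
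\begin{equation}\label{EQ: psi}
\psi(a)=1,\qquad\psi(\Sq\,b)=(1+x+y)\Sq\,\psi(b),\qquad b|_F=y\,\psi(b)\quad(b\in J).
\end{equation}
In particular $H^1(F)=0$, $H^2(F)=\langle x\rangle$ and $H^3(F)=\langle y\rangle$. By Lemma \ref{LEM: eight}, Lemma \ref{LEM: z} therefore applies with $k=3$.

\begin{lemma}\label{LEM: xy}
We have $xy=0$ in $H^5(\Sigma)$, except possibly if $n=8$ and $\Sigma_0^7=\emptyset$. Moreover $n\leq10$.
\end{lemma}

\begin{proof}
$H^7(M)$ surjects onto $H^4(\Sigma)\oplus H^0(\Sigma_0^7)$. Outside the exceptional case we thus have $b_4(\Omega_3)\leq1$, and $y^2=0$ by Lemma \ref{LEM: z}(b). Now $H^5(\Sigma)=\langle\delta(ax_5)\rangle$ and $\Sq^1\delta(ax_5)=\delta(a^3)\neq0$. Since $\Sq^1(xy)=y^2=0$, we get $xy=0$.

By (D2), $\delta(x_5^2)=x^2y=0$. So $x_{10}=x_5^2=0$ by (D1), which means $n\leq10$.
\end{proof}

\begin{lemma}\label{LEM: spheres}
If $\Sigma_0^m\neq\emptyset$ with $m>3$, then $n=8$ and $m=7$, and $\Sigma_0^7$ is connected.
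\end{lemma}

\begin{proof}
Products and Steenrod squares of classes of positive degree vanish on spheres. So $m=7$, or $m=15$ and $n\geq9$. The points of the closure of $\Sigma_0^m$ outside $\Sigma_0^m$ belong to non-spherical faces with $b_m\neq0$. These faces are $2$-connected, so they have $d\geq m+5$. As for (D1), removing only these points, we find that $H^{m+1}(M)\to H^1(\Sigma_0^m)$ is onto.

This map vanishes by (D3), because $H^{m+1}(M)$ is spanned by products of classes of degree $<m$. So $\nu$ is orientable. The same argument now shows that evaluation on the faces, $H^m(M;\Z_\ell)\to H^0(\Sigma_0^m;\Z_\ell)$, is onto for every prime $\ell$.

Take $\ell=(m-1)/2$, and let $a$ also denote a generator of $H^3(M;\Z_\ell)$. The reduced power $P^1a$ is a non-zero multiple of the suspension of the Pontryagin class of degree $m+1$. It is non-zero and vanishes on spheres. Since $H^m(M;\Z_\ell)$ has dimension $2$ for $n=8$ and dimension $1$ otherwise, the claim follows.
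\end{proof}

If $\Sigma_0^7\neq\emptyset$, let $s\in H_7(M)$ be the common class of the $7$-dimensional spherical faces. We choose a basis $\kappa,\zeta$ of $H^7(M)$ with $\kappa(s)=0$ and $\zeta(s)=1$ such that $\delta\zeta$ vanishes on $\Sigma$.

\begin{lemma}\label{LEM: second}
Let $F$ be a critical manifold of index $3$ and positive dimension. Then $H^3(F)=0$.

If $x|_F\neq0$, then $H^*(F)$ is the ring of $\C P^j$ with $j\leq3$, or of $\C P^j\times S^7$ with $j\leq2$. If $x|_F=0$, then $H^9(F)=0$. If $\dim F=7$, then $\Sigma_0^7\neq\emptyset$ and $F$ is a sphere in the class $s$.
\end{lemma}

\begin{proof}
We first determine $J$. Suppose that $M_-$ is not acyclic, and let $m>3$ be the lowest degree of its reduced homology. Pass to a nearby Morse height function. By \eqref{EQ: below}, the face $C_1$ through a critical point of index $m$ in $M_-$ lies in $M_-$. It is therefore an $m$-sphere, and these spheres span $H_m(M_-)$. By Lemma \ref{LEM: spheres} there are two possibilities: $J$ contains all classes of positive degree, or $\Sigma_0^7\neq\emptyset$ and $J=(a,x_5,\kappa)$.

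In the first case $\Sq^1J\subset J^2$, since there are no indecomposable classes of even degree. For $n=8$ we have $\Sq^1H^*(M)\subset a^2H^*(M)$. In both cases \eqref{EQ: psi} gives $\Sq^1H^*(F)\subset yH^*(F)$.

Suppose that $y|_F\neq0$. Then $xy|_F\neq0$ by \eqref{EQ: duality}. By Lemma \ref{LEM: xy}, $n=8$ and we are in the first case. On $F$ we have $b_4\leq2$ and $\Sq^1H^4=0$. Also $\theta=0$, because $\theta$ is $w_5$ of a bundle of rank $3$.

If $y^2|_F\neq0$, Proposition \ref{PROP: key} yields a $4$-connected iterated face $G$ of $F$ of positive dimension. But $H^*(G)$ is spanned by the images under $\psi$ of the generators, which have degrees $0$, $2$ and $4$. This is impossible.

If $y^2|_F=0$, the class $\Sq^1h=\psi(a^2b)=y\,b|_F$ from \eqref{EQ: duality} can only be non-zero if $b=1$. Thus $\dim F=5$ and $H^4(F)=0$. Lemma \ref{LEM: z}(a) for $F$ gives $xy=\Sq^2y=0$, a contradiction.

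Hence $y|_F=0$. In the first case $H^*(F)$ is now spanned by $1$, $x$, $\psi(x_9)=x^3$ and classes of degrees $4$ and $12$. In the second case it is spanned by $1$, $x$, $\psi(\kappa)$ and their products with $\zeta|_F$, and $\kappa|_F=0$. The remaining claims follow from Poincar\'e duality.
\end{proof}

The next lemma concerns only $\Spin_8$. It is proved in Appendix \ref{APP: Spin8}.

\begin{lemma}\label{LEM: third}
If $\dim C_1=3$ and $\dim C_2=7$ on a normal line, then $C_3$ has the cohomology ring of $S^2$, $\C P^2$ or $S^4$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{PROP: spin}]
Each point of $I$ determines a normal line with $\dim C_1=3$. Put $T=C_2$ if $\dim C_2\neq7$, and $T=C_3$ otherwise. Then $b_1(T)=b_3(T)=0$ and $b_2(T)\leq1$.

By Lemma \ref{LEM: reduction}, the manifold $T'$ of a nearby point of $I$ is a critical manifold of positive dimension of a perfect function on $T$. Either it has index $0$ and dimension $\neq7$, or it has index $7$.

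If $b_2(T)=0$, then also $b_9(T)=0$, and hence $b_2(T')=0$. If $b_2(T)=1$, then the generator of $H^2(T)$ is non-zero on $T'$. For index $0$ this holds because $H^*(T')$ is a quotient ring of $H^*(T)$. For index $7$ it holds because $H^{*-7}(T')$ is a quotient of the $H^*(T)$-module $H^{\geq7}(T)$, which is spanned by the products of the class of degree $7$ with powers of that generator.

Thus $b_2(T)$ is constant on the connected manifold $I$. The points with $C_2=S^2$ form the sphere bundle over the non-empty stratum $\Sigma_3^2$. So $b_2(T)=1$ everywhere. Therefore $H_2(T;\Z)=\Z$, and the maps $H_2(T';\Z)\to H_2(T;\Z)$ have odd degree. The orientations of $H_2(T;\R)$ hence form a double covering of $I$. It is trivial since $H^1(I)=0$.

Consequently the sphere bundle over $\Sigma_3^2$ is orientable. By \eqref{EQ: table} and (D1) for $k=3$, this means that $y=0$ in $H^3(\Omega_3)$. This is a contradiction.
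\end{proof}

\begin{proof}[Proof of Theorem \ref{THM: main}]
Assume (iii). A space with rectangular unit lattice is an $R$-space by \cite{Loos} or \cite[Thm.\ 1.1]{EHQ}. The group $\SU_n$ is the Stiefel manifold $V_{n-1}(\C^n)$, an orbit of the $s$-representation of the Grassmannian of $n$-planes in $\C^{2n-1}$. Since $\Sp_n$ is transitive on $S^{4n-1}$, we have
$$\SU_{2n}/\Sp_n=\SU_{2n-1}/\Sp_{n-1}=\mathrm U_{2n-1}/(\Sp_{n-1}\times\mathrm U_1).$$
This is an orbit of the $s$-representation $\Lambda^2\C^{2n-1}$ of $\SO_{4n-2}/\mathrm U_{2n-1}$. So (ii) holds, and (ii) implies (i) by \cite{BS}.

By Cartan's classification, the spaces not listed in (iii) are those of Propositions \ref{PROP: AI}, \ref{PROP: Grassmann} and \ref{PROP: spin}, the groups $F_4$, $E_6$, $E_7$, $E_8$, and $E_6/F_4$. The four groups have $b_7=0$ but non-zero cohomology over $\Z_3$ in degree $7$ \cite{MT}. No manifold of their homotopy type carries a $\Z_2$-perfect Morse function.

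Finally, $H^*(E_6/F_4)$ is an exterior algebra on classes of degrees $9$ and $17$, which are related by $\Sq^8$ \cite{Araki}. Lemma \ref{LEM: four cells} would give a proper Dupin hypersurface with $(l,k)=(8,9)$. This contradicts \textsc{Stolz}' theorem, as $8$ does not divide $18$. Hence (i) implies (iii).
\end{proof}

\appendix

\section{The Grassmannians with $5\leq p\leq q\leq8$}\label{APP: small}

We finish the proof of Proposition \ref{PROP: Grassmann}. Let $X=\Gr_p(\R^{p+q})$ with $5\leq p\leq q\leq8$.

\begin{lemma}\label{LEM: Hurewicz}
If $f:S^m\to X$, $m\geq5$, is non-zero on $H_m$, then $m=p=q=8$ and $f^*w_8\neq0$.
\end{lemma}

\begin{proof}
If the composite $S^m\to\bar X$ is non-zero on $H_m$, then $f^*w_m\neq0$. So $m\leq p$, and $m$ is a power of $2$ by Wu's formula. This is the claim.

Otherwise attach an $(m+1)$-cell to $\bar X$ along the composite. The cell defines a non-zero class $e$ on the resulting space. It vanishes on the double cover, since the two lifts of $S^m$ represent the same non-zero class in $H_m(X)$. By the Gysin sequence, $e=w_1c$ for a polynomial $c$ in the $w_j$.

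Since $w_1c$ vanishes on $\bar X$, we have $w_1c=\sum_{q<i\leq p+q}c_i\bar w_i$ as polynomials. The terms with $i\leq m$ also vanish after attaching the cell. So $i=m+1$ occurs, with $c_i=1$. Modulo $w_1$ we obtain
$$\bar w_i\in(\bar w_{q+1},\dots,\bar w_{i-2})\quad\text{for some }q<i\leq p+q.$$

We refute this by specializing $w=1+w_2T^2+\dots+w_pT^p$ over $\Z_2[\alpha,\beta]/(\alpha^3,\beta^2)$ so that $1/w$ has no terms of degrees $q+1,\dots,i-2$ and a non-zero term of degree $i$. For even $i\leq2p$ take $w=1+T^{i/2}$. The other cases are listed here:
$$\begin{array}{c|c|l}
i&\text{range}&w\\ \hline
7&&1+T^2+T^3\\
9&&1+\alpha T^2+T^5\\
11&q\geq6&1+\alpha T^3+\beta T^5\\
12&q\geq7&(1+T^2)(1+T^3)\\
13&q=8&1+\alpha T^4+\beta T^5\\
13&p\geq6,\ q=7&1+\alpha T^2+\beta T^3+\alpha T^5+T^6\\
14&p\geq6,\ q=8&1+T^4+T^6\\
15&p\geq7,\ q=8&(1+T^3)(1+T^3+T^4)
\end{array}$$
For $i=7,12,14,15$ the polynomial $w$ divides $1+T^i$ with a quotient of degree $\leq q$. In the other rows one expands $1/w$. The coefficient of $T^i$ is $\alpha^2$ for $i=9$ and $\alpha^2\beta$ for $i=11,13$.
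\end{proof}

Let $M\simeq X$ be taut. By Proposition \ref{PROP: key}, some iterated face $F'$ with $y|_{F'}\neq0$ has a $4$-connected face of positive dimension. The Hurewicz theorem and Lemma \ref{LEM: Hurewicz} force $p=q=8$. Then $H^8(X)$ and $H^9(X)$ come from $B\SO_8$. So every iterated face $G$ of positive dimension with $x|_G=0$ satisfies:
\begin{equation}\label{EQ: G}
G\text{ is $7$-connected},\qquad H^8(G)=\langle w_8\rangle\neq0,\qquad H^9(G)=0.
\end{equation}

The normal lines of $F'$ form a connected manifold $N$ of dimension $\dim E-1$. The conditions $x|_{C_1}=0$ and $C_1=S^2$ define disjoint non-empty open subsets. Hence the rest of $N$ cannot have Hausdorff codimension $\geq2$.

In Lemma \ref{LEM: reduction}, a nearby face of the same dimension as $F$ equals $\sigma_\eta(F)$. By Lemma \ref{LEM: strata}(ii), the normal lines with $d(C_1)\geq\dim C_1+3$ thus form a set of dimension at most $\dim E-3$. Therefore $F'$ has a non-spherical face $F$ with $x|_F\neq0$ which is a hypersurface of a sphere.

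The class $x$ extends over one of the two regions $D$ bounded by $F$. For $p\in F$, the largest ball in $D$ touching $F$ at $p$ meets $F$ in a face of positive dimension. This face is contractible in $D$, so it satisfies \eqref{EQ: G}. These faces are the fibres of the continuous map $\pi:F\to Z$ onto the set of centres of the balls.

In the Leray spectral sequence of $\pi$, the rows $1,\dots,7$ and $9$ vanish, and row $8$ is $H^*(Z)\otimes w_8$. So $w_2$, $w_4$ and $w_6$ come from $Z$. The class $w_2w_8$ does not, since it is non-zero in $E_\infty^{2,8}$. But Wu's formula gives $w_2w_8=\Sq^4w_6+w_4w_6$. This contradiction completes the proof of Proposition \ref{PROP: Grassmann}.\qed

\section{The Group $\Spin_8$}\label{APP: Spin8}

We use a family version of the cycles of \textsc{Bott}--\textsc{Samelson} \cite{BS}, \textsc{Thorbergsson} \cite{Th83} and \textsc{Wiesendorf} \cite{W14}.

\begin{lemma}\label{LEM: cycles}
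Let $F$ be a critical manifold of $f_\eta$ of index $k$. Let $\pi:Y\to F$ be a map of compact metric spaces with a section. Let $\ev:Y\to M$ be the inclusion on the section and take values strictly below the level of $F$ elsewhere. Assume:
\begin{enumerate}[(i)]
\item Some classes of $M$ restrict to a basis of the \v Cech cohomology of every fibre.
\item One fibre is a closed $k$-manifold on which $\ev$ is smooth, and its tangent space at the section is mapped onto the negative eigenspace.
\end{enumerate}
Then $H^*(Y)$ is free over $H^*(F)$ on these classes. Taking the coefficient of the top class gives a surjection $H^*(M)\to H^{*-k}(F)$.
\end{lemma}

\begin{proof}
The first claim is the Leray--Hirsch theorem for proper maps. Let $\tau\in H^k(M_+,M_-)$ be the Thom class of $F$. By (ii), $\ev^*\tau$ has top coefficient $1$. For $c\in H^*(F)$, the image of $c\tau$ in $H^*(M_+)$ extends to $M$. It pulls back to $\pi^*c\cdot\ev^*\tau$, because $\ev^*\tau$ is supported near the section.
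\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM: third}]
By Lemma \ref{LEM: second} we have $n=8$ and $\Sigma_0^7\neq\emptyset$. Let $R$ be the subalgebra generated by $a$, $x_5$ and $\kappa$, so that $H^*(M)=R\oplus R\zeta$. Let $F=C_3$. It is a critical manifold of index $10$ of some $f_\eta$.

\emph{Step 1: If $\dim C_1=7$ and $\dim C_2=3$ on a normal line, then $C_2$ is a sphere with $a|_{C_2}\neq0$.}
Every $7$-dimensional face is a sphere. So the set of points of $C_2$ whose first manifold has dimension $7$ is open and closed in $C_2$. These faces form an $S^7$-bundle over $C_2$, to which Lemma \ref{LEM: cycles} applies with the basis $1,\zeta$. On this bundle the classes of $R$ come from the base. Hence $R\to H^*(C_2)$ is onto, which gives the claim.

\emph{Step 2: The manifolds preceding $F$.}
The \emph{type} of $q\in F$ is the sequence of dimensions of the manifolds preceding $F$ on the normal line $\eta+\R q$. Call $q$ \emph{good} if its type is $(3,7)$ or $(7,3)$, or if its type is $(10)$ and the homology of this face contains $s$. We claim that all points are good.

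In the first two cases both manifolds are spheres, and the $7$-sphere lies in the class $s$. By Lemma \ref{LEM: reduction}, these two types are open conditions, and the set of good points is closed.

Let $q$ be good of type $(10)$, with face $G$. By duality $P(G)=(1+t^3)(1+t^7)$. Nearby points are therefore good or of type $(3,4,3)$. In the latter case the $3$-dimensional faces form a bundle over the $4$-dimensional manifold. Its total space maps into a neighbourhood of $G$ and is non-zero in $H_7(M)$ by Lemma \ref{LEM: cycles}. So it represents $s$. But $\zeta$ vanishes on it by (D4), since $\delta\zeta|_\Sigma=0$. This contradiction proves the claim.

\emph{Step 3: The cohomology of $F$.}
For $q\in F$ let $F_q$ be the last manifold preceding $F$, and let it occur at $\eta_q$. For $q'\in F_q$ let $\xi(q,q')$ be the point of $\eta_q+\R q'$ where the first manifold occurs. The set
$$Y=\{(q,\xi(q,q'),p):\ q\in F,\ q'\in F_q,\ p\in F_0(\xi(q,q'))\}$$
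is compact and has the section $p=q'=q$. According to the type of $q$, the fibre $Y_q$ is an $S^3$-bundle over $S^7$, an $S^7$-bundle over $S^3$, or the face $G$. In each case $1,a,\zeta,a\zeta$ is a basis of its cohomology, and $\kappa$ vanishes on it. By \eqref{EQ: below}, Lemma \ref{LEM: cycles} applies with $\ev=p$.

The algebra $R$ maps into the subalgebra $H^*(F)\oplus H^*(F)a$ of $H^*(Y)$. Thus $H^*(F)$ is spanned by the $a$-coefficients of the elements of $R$. For the rest of this proof let $x$, $y$ and $e$ denote those of $x_5$, $a^2$ and $\kappa$. They span $H^*(F)$ in degrees $2$, $3$ and $4$, and $H^1(F)=0$.

From $\Sq^1x_5=a^2$ and $\Sq^2a^2=0$ we get $y=\Sq^1x$ and $\Sq^2y=xy$. On the section, $a$ restricts to $0$ or $y$. It follows that on $Y$
$$x_5=xa,\qquad a^2=ya,\qquad a\kappa=ga$$
for some $g\in H^7(F)$. Moreover $\Sq^1e=0$ and $\Sq^1g=0$. So $H^*(F)$ is spanned by $e$ and the monomials $x^iy^jg^l$ with $i,l\leq1$.

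\emph{Step 4: $y=0$.}
Otherwise $F$ satisfies \eqref{EQ: standing}, and $y^2=0$ by Lemma \ref{LEM: z}(b). In \eqref{EQ: duality} we must have $\Sq^1h\in\{y,yg\}$. So $xy\neq0$, and $\dim F$ is $5$ or $12$. Since $H^1(F)=H^8(F)=0$, duality gives $H^4(F)=0$. Now Lemma \ref{LEM: z}(a) gives $xy=\Sq^2y=0$, a contradiction.

\emph{Step 5: $g=0$.}
The ring $H^*(M;\Z_3)$ is an exterior algebra on generators of degrees $3,7,7,11$. In degrees $10$ and $17$ its dimensions are $2$ and $1$. These equal the numbers of cells, so the adjacent cellular differentials vanish modulo $3$.

The Thom class of $F$ therefore extends to a class $b\in H^{10}(M,M_-;\Z_3)$. On $M$ we write $b=ac$. If $q$ has type $(3,7)$, then $b$ is non-zero on $Y_q$, so $c$ is non-zero on the sphere $F_q$. Hence $c$ and $P^1a$ are linearly independent, and $b\,P^1a\neq0$ in $H^{17}(M;\Z_3)$.

If $g\neq0$, the unique $17$-cell belongs to $F$. Then $P^1a|_F\neq0$. This is impossible, since $H^3(F;\Z_3)=0$ by Step 4.

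So $H^*(F)$ is spanned by $1$, $x$ and $e$, and the lemma follows from duality.
\end{proof}

\end{document}
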